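\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\VM}{V_{\mathcal M}}

\title{First eigenvalue of the Laplacian, conformal volume\\
and one-dimensional fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{R\'esum\'e.---}
Nous donnons une preuve directe, sans chirurgie ni cobordisme, d'un
th\'eor\`eme de P.~Jammes~: le volume de M\"obius et l'invariant de
Friedlander--Nadirashvili d'une vari\'et\'e close admettent un majorant qui ne
d\'epend que de la dimension. Le majorant obtenu est explicite.

\medskip
\textsc{Abstract.---}
P.~Jammes proved that the M\"obius volume $\inf_g V_c(M,[g])$ of a closed
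$n$-manifold, and hence its Friedlander--Nadirashvili invariant, is bounded in
terms of $n$ alone. We give a direct proof, with an explicit constant and
without surgery or cobordism. It consists in stretching $n-1$ coordinates of a
generic embedding and unwinding the curves on which these coordinates are
constant.

Keywords: first eigenvalue of the Laplacian, conformal volume, general position.
}

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n\geq2$, and let
$\lambda_1(M,g)$ be the first positive eigenvalue of the Laplacian of a metric
$g$. The invariant of L.~Friedlander and N.~Nadirashvili \cite{fn99} is
\begin{equation}
\nu(M)=\inf_g\sup_{\tilde g\in[g]}\lambda_1(M,\tilde g)\Vol(M,\tilde g)^{2/n},
\end{equation}
where $[g]$ is the conformal class of $g$. It is smallest for the sphere
\cite{fn99}. For surfaces it is now well understood: it equals $8\pi$ in the
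orientable case (R.~Petrides \cite{pe14}) and never exceeds $12\pi$
(M.~Karpukhin and V.~Medvedev \cite{km21}). In arbitrary dimension, P.~Jammes
obtained the following bound, of which this article gives a simpler proof.

\begin{theo}[\cite{ja08}]\label{th:nu}
For every $n$ there is a constant $c(n)$ such that $\nu(M)<c(n)$ for all closed
$n$-manifolds $M$.
\end{theo}

As in \cite{ja08}, we go through the conformal volume
\begin{equation}\label{eq:vc}
V_c(M,[g])=\inf_{m,\ \varphi}\ \sup_{\gamma\in G_m}\Vol(\gamma\circ\varphi(M)).
\end{equation}
Here $\varphi:(M,[g])\to S^m$ is a conformal immersion and $G_m$ is the
M\"obius group of $S^m$. Its link with the spectrum is due to P.~Li and
S.-T.~Yau for surfaces, and to A.~El~Soufi and S.~Ilias in general.

\begin{theo}[\cite{ly82}, \cite{esi86}]\label{th:ly}
Every metric $g$ on $M$ satisfies
$$\lambda_1(M,g)\Vol(M,g)^{2/n}\leq nV_c(M,[g])^{2/n}.$$
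\end{theo}

Jammes calls $\VM(M)=\inf_gV_c(M,[g])$ the \emph{M\"obius volume} of $M$. It is
the infimum (\ref{eq:vc}) taken over all immersions $\varphi$. Since
$\nu(M)\leq n\VM(M)^{2/n}$, Theorem~\ref{th:nu} follows from the main result of
\cite{ja08}:

\begin{theo}[\cite{ja08}]\label{th:vm}
For every $n$ there is a constant $c(n)$ such that $\VM(M)<c(n)$ for all closed
$n$-manifolds $M$.
\end{theo}

Our constants are explicit. They give $\VM(M)\leq(C_0n)^{5n/2}$ and
$\nu(M)\leq C_0n^6$, with $C_0$ independent of $n$. The proof of
Theorem~\ref{th:vm} does not use connectedness. It also covers compact manifolds
with boundary, by restricting an embedding of the double; for these the exact
value of $\VM$ is known \cite{ja14}.

The original proof estimates the effect of a surgery of codimension at least
two, trades away the surgeries of codimension one, and concludes with Thom's
finiteness theorems for the cobordism groups, treating orientable and
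non-orientable manifolds separately. We construct a single embedding instead.
Take a generic embedding of $M$ and multiply $n-1$ of its coordinates by a large
number. At large scales the image looks $(n-1)$-dimensional and has little
volume. At small scales it has a bounded number of sheets. At intermediate
scales one sees a neighbourhood of one fibre of the stretched coordinates. This
fibre is a curve with at most $n-1$ singular points, and it can be unwound by
using its arc length as an extra coordinate. Section~\ref{2} carries this out
under two general position hypotheses, which are classical in dimension~2.
Section~\ref{n} verifies them in every dimension.

We keep from \cite{ja08} the reduction to Euclidean similarities and the
principle that thin pieces carry little volume. Bounding a volume by the
multiplicities of coordinate projections is a standard device of integral
geometry. The local finiteness of generic maps (Lemma~\ref{lem:local}) goes back
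to J.-C.~Tougeron \cite{to68}; see also \cite[ch.~VII]{gg73}, and \cite{ka01}
for explicit bounds. We include a short proof. A related statement, recalled
here from memory and not used, appears in M.~Gromov's work \cite{gr10} in
connection with Y.~Yomdin: every closed $n$-manifold has a generic map to $\R^n$
whose multiplicity is bounded in terms of $n$. We claim no priority for the idea
of reducing such a problem to one-dimensional fibres.

Our constants are far from optimal. For instance, $\VM<16\pi$ for surfaces, as
deduced in \cite{ja08} from \cite{ly82} and \cite{ku89}. One may ask whether
$\nu(M)$ has a bound that does not depend on $n$.

\section{Dimension 2 and the geometric construction}\label{2}

The construction is the same in all dimensions, so we write it for arbitrary
$n$. We first replace the M\"obius group by a condition on Euclidean balls. Let
$\Sigma^n\subset\R^m$ be a closed submanifold such that
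\begin{equation}\label{eq:growth}
\Vol(\Sigma\cap B)\leq Ar^n\quad\text{for every ball $B$ of radius $r>0$.}
\end{equation}
View $S^m$ as $\R^m\cup\{\infty\}$ with the metric
$4(1+|z|^2)^{-2}|\de z|^2$. After composition with a rotation of the sphere, a
M\"obius transformation fixes $\infty$ and is therefore a similarity of $\R^m$.
Similarities preserve (\ref{eq:growth}). The weight $2^n(1+|z|^2)^{-n}$ is a
decreasing function of $|z|$, so integrating (\ref{eq:growth}) over its
superlevel sets gives, for every $\gamma\in G_m$,
\begin{equation}\label{eq:mobius}
\Vol_{S^m}(\gamma(\Sigma))
\leq\frac A{\beta_n}\int_{\R^n}\frac{2^n\,\de z}{(1+|z|^2)^n}
=\frac{A}{\beta_n}\Vol(S^n)\leq2(n+1)A.
\end{equation}
Here $\beta_n$ is the volume of the unit ball of $\R^n$, and we used
$\Vol(S^n)=(n+1)\beta_{n+1}\leq2(n+1)\beta_n$. It is thus enough to embed $M$ so
that (\ref{eq:growth}) holds with $A=A(n)$.

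Put $N=2n+1$. Given an embedding $x=(x_1,\dots,x_N):M\to\R^N$, write
$$f=(x_1,\dots,x_{n-1}),\qquad x_I=(x_i)_{i\in I}:M\to\R^n,$$
where $I$ always denotes a set of $n$ indices. We consider two conditions, the
second depending on an integer $\mu$.
\begin{itemize}
\item[(a)] Each fibre of $f$ contains at most $n-1$ critical points of $f$.
\item[(b)] Each point of $M$ has a neighbourhood on which every $x_I$ is at most
$\mu$-to-one.
\end{itemize}

\begin{proposition}\label{prop:main}
If $M$ has an embedding satisfying \textup{(a)} and \textup{(b)}, then it has an
embedding in a Euclidean space satisfying \textup{(\ref{eq:growth})} with
$$A=52\,nN\mu^2\,2^n\binom Nn(1+4n)^{n/2}.$$
\end{proposition}

For a generic embedding of a surface, (a) holds because $x_1$ is a Morse
function with distinct critical values, and (b) holds with $\mu=3$ because the
maps $x_I$ have only folds and cusps \cite{wh55}. The proposition therefore
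settles the case $n=2$. In that case, stretching $x_1$ turns the surface into a
bundle of long thin tubes, and the next lemma pulls the tubes apart and unwinds
their cross-sections.

Identify $M$ with $x(M)$, and let $|v|$ be the Euclidean length of a tangent
vector. All cubes have edges parallel to the axes of $\R^N$, and a \emph{unit
cube} is a closed cube of side~1. Since $M$ is compact, we may dilate $x$ so
that
\begin{equation}\label{eq:cube}
\text{every $x_I$ is at most $\mu$-to-one on $M\cap Q$, for every unit cube $Q$.}
\end{equation}
Set $b=2nN\mu$ and $D=13b$.

\begin{lemma}\label{lem:fibre}
For every $y\in f(M)$ there are an open neighbourhood $U\subset\R^{n-1}$ of $y$
and a smooth function $h:M\to\R$ such that:
\begin{itemize}
\item[\textup{(i)}] $|\de h(v)|<2|v|$ for every nonzero $v\in\ker\de f$ based at
a point of $f^{-1}(U)$;
\item[\textup{(ii)}] for every interval $J$ of length $1$, the set
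$f^{-1}(U)\cap h^{-1}(J)$ is covered by $D$ unit cubes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=f^{-1}(y)$ and let $S$ be the set of critical points of $f$ on $C$. Then
$C\setminus S$ is a smooth curve, closed in $M\setminus S$. Let $O$ be the union
of the open cubes of side $1/2$ centred at the points of $S$. By (a) there are
at most $n-1$ of them. A face $\{x_i=\mathrm{const}\}$ of such a cube misses $C$
if $i<n$. If $i\geq n$, it meets $C$ in at most $\mu$ points, by (\ref{eq:cube})
applied to $(f,x_i)$. Thus $C\setminus O$ is a compact subset of the curve
$C\setminus S$ with at most $b$ boundary points. It is therefore a disjoint
union of finitely many circles and at most $b$ arcs, some of which may be
points.

Define $\ell:C\to\R$ as follows, measuring distances along the curve. On
$C\cap O$, put $\ell=0$. On each arc, let $\ell$ be the distance to the nearer
endpoint. On each circle, let $\ell$ be a constant plus the distance to a base
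point. Choose the constants so that the images of different circles are more
than $3$ apart. If $J'$ is an interval of length $3$, then
$\ell^{-1}(J')\setminus O$ meets at most one circle, so it consists of at most
$2(b+1)$ arcs of length at most $3$. Cutting each into six pieces, we find that
\begin{equation}\label{eq:half}
\ell^{-1}(J')\text{ is covered by $n-1+12(b+1)\leq D$ cubes of side $1/2$.}
\end{equation}

On $C\setminus S$, the function $\ell$ has compact support and is $1$-Lipschitz
for arc length. Mollify it along the curve and extend the result to $M$. This
gives a smooth function $h$ that vanishes near $S$, has slope at most $1$ along
$C\setminus S$, and satisfies $|h-\ell|<1$ on $C$.

The unit vectors $v\in\ker\de f$ with $|\de h(v)|\geq2$ form a compact set, and
none of them is based on $C$. Hence (i) holds for small $U$. Next, consider the
points $q\in M$ for which some $q'\in C$ satisfies
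$$|q-q'|<1/4\qquad\text{and}\qquad|h(q)-\ell(q')|<1.$$
They form an open set containing $C$, which contains $f^{-1}(U)$ for small $U$.
Then $f^{-1}(U)\cap h^{-1}(J)$ lies within distance $1/4$ of $\ell^{-1}(J')$,
where $J'$ is the interval of length $3$ concentric with $J$. Doubling the cubes
in (\ref{eq:half}) about their centres gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose finitely many smooth functions $\chi_j:\R^{n-1}\to[0,1]$ such that each
$\chi_j$ is supported in a set $U_j$ given by the lemma, no point lies in more
than $n$ of the supports, and the interiors of the sets $\{\chi_j=1\}$ cover
$f(M)$. Cut-off functions in the open stars of the vertices of a fine
triangulation of $\R^{n-1}$ will do. Let $h_j$ be the function that comes with
$U_j$. For $L\geq1$, put
$$x^L=(Lx_1,\dots,Lx_{n-1},x_n,\dots,x_N),\qquad
H=\big((\chi_j\circ f)\,h_j\big)_j,\qquad F=(x^L,H).$$
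The map $F$ is an embedding. We show that it satisfies (\ref{eq:growth}) when
$L$ is large.

Let $v$ be a unit tangent vector. If $\de f(v)=0$, then $|\de H(v)|^2<4n$ by
(i). Otherwise $|\de x^L(v)|\to\infty$ as $L\to\infty$. The open sets
$\{v:|\de H(v)|^2<4n|\de x^L(v)|^2\}$ therefore increase with $L$ and cover the
unit tangent bundle. By compactness, $|\de F|^2\leq(1+4n)|\de x^L|^2$ as
quadratic forms for large $L$. By the Cauchy--Binet formula, the volume element
induced by $F$ then satisfies
\begin{equation}\label{eq:binet}
\de v_F\leq(1+4n)^{n/2}\sum_I|\de x^L_{i_1}\wedge\dots\wedge\de x^L_{i_n}|,
\qquad I=\{i_1<\dots<i_n\}.
\end{equation}
Let $K$ be an integer such that $K$ unit cubes cover $M$. We also take $L$ so
large that every subset of $f(M)$ of diameter at most $K/L$ lies in one of the
sets $\{\chi_j=1\}$.

Now let $B$ be a ball of diameter $s=2r$, and let $E=F^{-1}(B)$. Each coordinate
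of $F$ varies by at most $s$ on $E$. Let $Q$ be a unit cube. Every $I$ contains
an index $i\geq n$, and the unstretched coordinate $x_i$ varies by at most
$\min(s,1)$ on $E\cap Q$. So $x_I^L(E\cap Q)$ lies in a box of volume
$s^{n-1}\min(s,1)$. The area formula, with (\ref{eq:cube}) and (\ref{eq:binet}),
gives
\begin{equation}\label{eq:one}
\Vol F(E\cap Q)\leq(1+4n)^{n/2}\binom Nn\mu\,s^{n-1}\min(s,1).
\end{equation}

On the other hand, $E$ is covered by at most $2D\max(s,1)$ unit cubes:
\begin{itemize}
\item If $s\leq1$, one cube is enough, because $L\geq1$.
\item If $s\geq K$, use the $K$ cubes that cover $M$.
\item If $1<s<K$, then $f(E)$ has diameter at most $K/L$, so some $\chi_j$
equals $1$ on $f(E)$. Hence $E\subset f^{-1}(U_j)$, and $h_j$ agrees on $E$ with
a coordinate of $F$. Thus $h_j(E)$ is covered by $\lceil s\rceil\leq2s$
intervals of length $1$, and (ii) applies to each of them.
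\end{itemize}
Multiplying this number by (\ref{eq:one}), and using $\max(s,1)\min(s,1)=s$, we
obtain
$$\Vol(F(M)\cap B)\leq2D(1+4n)^{n/2}\binom Nn\mu\,s^n=Ar^n.\qedhere$$
\end{proof}

\section{Arbitrary dimension}\label{n}

It remains to check (a) and (b) for all $n\geq2$. We use the jet and multijet
transversality theorems \cite[ch.~II, \S4]{gg73} in the following form. Let $W$
be a finite union of submanifolds of codimension greater than $pn$ in the space
of $p$-tuples of $k$-jets of maps $M\to\R^d$ at distinct points. Then a generic
map has no $p$-tuple of jets in $W$. Here \emph{generic} means belonging to a
residual subset of $C^\infty(M,\R^d)$.

\begin{lemma}\label{lem:crit}
A generic map $f:M\to\R^{n-1}$ has at most $n-1$ critical points on each fibre.
\end{lemma}

\begin{proof}
The $(n-1)\times n$ matrices of rank less than $n-1$ form a finite union of
submanifolds of codimension at least $2$. For $n$ distinct points, being
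critical and having the same image is therefore a condition of codimension at
least $2n+(n-1)^2=n^2+1$.
\end{proof}

\begin{lemma}\label{lem:local}
A generic map $u:M\to\R^n$ is locally at most $(n+1)^n$-to-one.
\end{lemma}

\begin{proof}
Put $k=(n+1)^n$. Let $P$ be the space of polynomials of degree at most $k$ in
$t_1,\dots,t_n$, regarded as the algebra of $k$-jets of functions at $0$. Among
the $n$-tuples $(u_1,\dots,u_n)$ of elements of $P$ without constant term, let
$W$ be the set of those for which
$$\dim P/(u_1,\dots,u_n)>k.$$
This condition does not depend on the coordinates $t_i$. It is expressed by the
vanishing of minors of the linear map $(a_i)\mapsto\sum a_iu_i$, so $W$ is the
set of real points of a complex algebraic cone. That cone meets the
$(n+1)$-dimensional linear space
$$u_i=c_1t_i+c_2t_i^2+\dots+c_{n+1}t_i^{n+1}\quad(1\leq i\leq n),
\qquad c\in\mathbb C^{n+1},$$
only at $0$. Indeed, if $c_j$ is the first nonzero coefficient, the ideal is
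$(t_1^j,\dots,t_n^j)$ and the quotient has dimension at most $j^n\leq k$. By the
projective dimension theorem, the cone has codimension at least $n+1$. Hence $W$
is a finite union of submanifolds of codimension at least $n+1$. For generic
$u$, there is then no point $p$ at which the $k$-jet of $u-u(p)$ lies in $W$.

Fix such a map, and work in a chart with $p=0$ and $u(0)=0$. There is a subspace
$V\subset P$ of dimension at most $k$ such that each monomial $q\in P$ can be
written near $0$ as
\begin{equation}\label{eq:division}
q=v_q+\sum_ia_{q,i}u_i+\rho_q,
\end{equation}
where $v_q\in V$, $a_{q,i}\in P$, and $\rho_q$ is smooth with zero $k$-jet at
$0$.

We need an elementary interpolation fact, in the spirit of P.~Kergin
\cite{ke80}. Let $B_\delta$ be the closed ball of radius $\delta\leq1$ about
$0$. A smooth function $\phi$ agrees at any points $z_0,\dots,z_j\in B_\delta$
with a polynomial of degree at most $j$ whose coefficients are bounded by
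$C(n,j)\|\phi\|_{C^j(B_\delta)}$. This is clear for $j=0$. For $j>0$, write
$$\phi(t)=\phi(z_0)+\sum_i(t-z_0)_i\,\phi_i(t),\qquad
\phi_i(t)=\int_0^1\partial_i\phi\big(z_0+\tau(t-z_0)\big)\,\de\tau,$$
and by induction replace each $\phi_i$ with its interpolant at $z_1,\dots,z_j$.

Suppose that $u$ takes the same value $y$ on a set $Z\subset B_\delta$ of $k+1$
points. Since $|y|=O(\delta)$, the function $\sum_iy_ia_{q,i}+\rho_q$ has norm
$O(\delta)$ in $C^k(B_\delta)$. It therefore agrees on $Z$ with a polynomial
$e_q\in P$ whose coefficients are $O(\delta)$, uniformly in $Z$. For small
$\delta$, the polynomials $q-e_q$ form a basis of $P$. By (\ref{eq:division}),
$q-e_q=v_q$ on $Z$, so the restriction map $P\to\R^Z$ has rank at most
$\dim V\leq k$. But this map is onto, by interpolation, and $\dim\R^Z=k+1$. This
contradiction shows that $u$ is at most $k$-to-one on $B_\delta$ for small
$\delta$.
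\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:vm} and~\ref{th:nu}]
A generic map $x:M\to\R^{2n+1}$ is an embedding, and the two lemmas apply to $f$
and to each of the finitely many maps $x_I$. So (a) and (b) hold with
$\mu=(n+1)^n$. Proposition~\ref{prop:main} and (\ref{eq:mobius}) give
$$\VM(M)\leq104\,n(2n+1)(n+1)^{2n+1}\,2^n\binom{2n+1}n(1+4n)^{n/2}.$$
The right-hand side is at most $(C_0n)^{5n/2}$ for an absolute constant $C_0$.
Theorem~\ref{th:ly} then gives $\nu(M)\leq n\VM(M)^{2/n}\leq C_0^5n^6$.
\end{proof}

\end{document}
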